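\documentclass[times,sort&compress,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\def\esp{{\rm E}}
\def\R{\mathbb{R}}
\def\NCW{\mathcal{NCW}}
\def\Pd{\mathcal{P}_d}
\def\cPd{\overline{\mathcal{P}_d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{frontmatter}
\title{The mean of a determinant and the existence of non-central Wishart distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-central Wishart distribution of order $d$, with shape parameter $p$, non-centrality $w$ and invertible scale, exists if and only if either $2p\geq d-1$, or $2p$ is an integer and $\rank w\leq 2p$. We give a short proof of this known theorem. Necessity comes from the mean of one determinant, computed with the Cauchy--Binet formula. Sufficiency comes from scale matrices of rank one. Neither part uses zonal polynomials, stochastic calculus or Gindikin's theorem, which is recovered as a special case. Separately, we give a short derivation of the formula of Letac and Massam for the measure $m(d-1,d,d)$.
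\end{abstract}
\end{frontmatter}

\section{Introduction}

Write $\Pd$ for the cone of real positive definite matrices of order $d$ and $\cPd$ for its closure. Let $Y_1,\ldots,Y_n$ be independent Gaussian vectors of $\R^d$ with means $m_1,\ldots,m_n$ and a common covariance $\Sigma$, which may be singular. By the Gaussian integral, the Laplace transform $\esp(e^{-\tr(sX)})$ of $X=Y_1Y_1^\top+\cdots+Y_nY_n^\top$ is
\begin{equation}\label{L}
L(s)=\det(I_d+2\Sigma s)^{-p}\exp\bigl[-\tr\{s(I_d+2\Sigma s)^{-1}w\}\bigr],\qquad s\in\Pd,
\end{equation}
with $p=n/2$ and $w=m_1m_1^\top+\cdots+m_nm_n^\top$. For arbitrary $p\geq0$ and $w,\Sigma\in\cPd$, we denote by $\NCW(2p,w,\Sigma)$ the probability on $\cPd$ with Laplace transform \eqref{L}, if there is one. Letac and Massam \cite{LM} have $2w$ in place of our $w$, which has no effect on the rank.

For which parameters is there such a probability? When $\Sigma$ is invertible, the answer was conjectured by Mayerhofer and proved in \cite{LM} and \cite{GMM}:
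\begin{itemize}
\item[(a)] for $2p\geq d-1$, every $w$ is allowed;
\item[(b)] for $2p<d-1$, it is necessary and sufficient that $2p$ be an integer and that $\rank w\leq 2p$.
\end{itemize}
The case $w=0$ is Gindikin's theorem \cite{Gindikin}.

Our aim is to prove (a) and (b) directly from \eqref{L}. After the elementary remarks of Section~\ref{sec:2}, the proof consists of Sections~\ref{sec:3} and~\ref{sec:4}, which are independent of each other. Section~\ref{sec:5} treats the other main result of \cite{LM}, an explicit formula in the boundary case $2p=d-1$; it plays no part in the proof of (a) and (b). Section~\ref{sec:6} identifies the ideas that we borrow and compares the argument with the earlier ones.

\section{Statement of the results and elementary reductions}
\label{sec:2}

Here is the theorem to be proved. It is Proposition~6 of \cite{LM}.

\bigskip\noindent\textbf{Proposition 1.}
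{\it Let $p\geq0$, $w\in\cPd$ and $\Sigma\in\Pd$. Then $\NCW(2p,w,\Sigma)$ exists if and only if either $2p\geq d-1$, or $2p$ is an integer and $\rank w\leq 2p$.}

\bigskip
We shall use four simple facts. In the first three, $\Sigma$ may be singular.
\begin{itemize}
\item[(i)] If $n$ is an integer and $\rank w\leq n$, then $\NCW(n,w,\Sigma)$ exists. Indeed, $w$ can be written $m_1m_1^\top+\cdots+m_nm_n^\top$, and the Gaussian construction applies.

\item[(ii)] If $\NCW(2p,w,\Sigma)$ and $\NCW(2p',w',\Sigma)$ exist, their convolution is $\NCW(2p+2p',w+w',\Sigma)$.

\item[(iii)] If $X\sim\NCW(2p,w,\Sigma)$ and $q$ is an $r\times d$ matrix, then $qXq^\top\sim\NCW(2p,qwq^\top,q\Sigma q^\top)$. To see this, extend \eqref{L} to $\cPd$ by continuity, evaluate it at $q^\top sq$, and use
$$
\det(I_d+2\Sigma q^\top sq)=\det(I_r+2q\Sigma q^\top s),\qquad
q(I_d+2\Sigma q^\top sq)^{-1}=(I_r+2q\Sigma q^\top s)^{-1}q.
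$$

\item[(iv)] For a polynomial $Q$ on symmetric matrices, let $Q(-\partial)$ be the differential operator in $s$, with constant coefficients, such that $Q(-\partial)e^{-\tr(sx)}=Q(x)e^{-\tr(sx)}$. If a positive measure $\mu$ has a finite Laplace transform $F$ on the open set $\Pd$, then $Q(x)\mu(dx)$ has Laplace transform $Q(-\partial)F$ there, by differentiation under the integral sign.
\end{itemize}

Several results of \cite{LM} are phrased in terms of the positive measure $m(2p,k,d)$ on $\cPd$ defined, when it exists, by the Laplace transform
$$
F(s)=(\det s)^{-p}\exp\tr\{s^{-1}I(k,d)\},\qquad s\in\Pd,
$$
where $I(k,d)=\diag(0,\ldots,0,1,\ldots,1)$ has rank $k$. The next statement, which contains Propositions~4 and~5 of \cite{LM}, translates Proposition~1 into this language.

\bigskip\noindent\textbf{Proposition 2.}
{\it Let $p\geq 0$. The measure $m(2p,k,d)$ exists if and only if either $2p\geq d-1$, or $2p$ is an integer and $k\leq 2p$. In particular, for $d\geq3$ there is no measure $m(d-2,d-1,d)$ and no measure $m(d-2,d,d)$.}

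\bigskip\noindent\textit{Proof.}
For $t>0$, the function $s\mapsto F(tI_d+s)/F(tI_d)$ is \eqref{L} with $w=I(k,d)/t^2$ and $\Sigma=I_d/(2t)$. If $m(2p,k,d)$ exists, then multiplying it by $e^{-t\tr x}/F(tI_d)$ gives the corresponding non-central Wishart law $\mu_t$. Conversely, if all the $\mu_t$ exist, the measure $F(tI_d)e^{t\tr x}\mu_t(dx)$ has Laplace transform $F$ on $tI_d+\Pd$. By uniqueness of Laplace transforms it does not depend on $t$, so it is $m(2p,k,d)$. Now apply Proposition~1. \hfill$\square$

\section{$\NCW(2p,w,\Sigma)$ exists for $2p\geq d-1$}
\label{sec:3}

Fix $p\geq(d-1)/2$. Call $\Sigma\in\cPd$ \emph{admissible} if $\NCW(2p,w,\Sigma)$ exists for every $w\in\cPd$. The two lemmas below turn the simulation scheme of Ahdida and Alfonsi \cite{AA} into a proof of existence.

\bigskip\noindent\textbf{Lemma 1.}
{\it For every non-zero $v\in\R^d$, the matrix $vv^\top$ is admissible.}

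\bigskip\noindent\textit{Proof.}
Given $w$, let $c\geq0$ be the largest number such that $w-cvv^\top\in\cPd$. This matrix is singular, so $\NCW(d-1,w-cvv^\top,vv^\top)$ exists by (i).

Put $b=p-(d-1)/2\geq0$. Let $N$ be Poisson with mean $c/2$ and, given $N$, let $\xi$ be gamma with shape $b+N$ and scale $2$, with $\xi=0$ if $b+N=0$. Writing $z=v^\top sv$, we have
$$
\esp\bigl(e^{-\tr(s\,\xi vv^\top)}\bigr)=\esp\bigl\{(1+2z)^{-b-N}\bigr\}=(1+2z)^{-b}e^{-cz/(1+2z)}.
$$
Since $\det(I_d+2vv^\top s)=1+2z$ and $(I_d+2vv^\top s)^{-1}v=v/(1+2z)$, this says that $\xi vv^\top\sim\NCW(2b,cvv^\top,vv^\top)$. By (ii), the convolution of the two laws is $\NCW(2p,w,vv^\top)$. \hfill$\square$

\bigskip\noindent\textbf{Lemma 2.}
{\it If $\Sigma_1$ and $\Sigma_2$ are admissible, so is $\Sigma_1+\Sigma_2$.}

\bigskip\noindent\textit{Proof.}
Draw $X_1\sim\NCW(2p,w,\Sigma_1)$ and then, given $X_1$, draw $X\sim\NCW(2p,X_1,\Sigma_2)$. The second law depends measurably on $X_1$, because its Laplace transform is continuous in $X_1$. For $s\in\Pd$ put $s'=s(I_d+2\Sigma_2s)^{-1}=(s^{-1}+2\Sigma_2)^{-1}\in\Pd$. Conditioning on $X_1$ gives
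$$
\esp(e^{-\tr(sX)})=\frac{\esp(e^{-\tr(s'X_1)})}{\det(I_d+2\Sigma_2s)^{p}}
=\frac{\exp[-\tr\{s'(I_d+2\Sigma_1s')^{-1}w\}]}{\det(I_d+2\Sigma_1s')^{p}\det(I_d+2\Sigma_2s)^{p}}.
$$
As $(I_d+2\Sigma_1s')(I_d+2\Sigma_2s)=I_d+2(\Sigma_1+\Sigma_2)s$, this is \eqref{L} with $\Sigma=\Sigma_1+\Sigma_2$. \hfill$\square$

\bigskip\noindent\textit{Proof of the `if' part of Proposition~1.}
Every $\Sigma\in\Pd$ is a sum of $d$ matrices $vv^\top$, so Lemmas~1 and~2 settle the case $2p\geq d-1$. The other case is (i). \hfill$\square$

\section{The mean of a determinant and the cases of non-existence}
\label{sec:4}

\noindent\textbf{Lemma 3.}
{\it Suppose that $X\sim\NCW(2p,\diag(w_1,\ldots,w_r),I_r)$. Let $e_j$ be the $j$th elementary symmetric function of $w_1,\ldots,w_r$, with $e_0=1$. Then, for $t>0$ and $\epsilon=1/(1+2t)$,
\begin{equation}\label{DET}
\frac{\esp(e^{-t\tr X}\det X)}{\esp(e^{-t\tr X})}=\epsilon^r\sum_{j=0}^r c_je_j\epsilon^j,
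\qquad\text{where } c_j=\prod_{i=j}^{r-1}(2p-i),\quad c_r=1.
\end{equation}}

\noindent\textit{Proof.}
By (iv), the left-hand side is the value of $\{\det(-\partial)L\}/L$ at $s=tI_r$. This expression makes sense for every real $p$, whether or not $L$ is a Laplace transform. It is a polynomial in $p$, because $L=e^{pf+g}$ with smooth functions $f$ and $g$ that do not involve $p$. The right-hand side is also a polynomial in $p$. It is therefore enough to prove \eqref{DET} when $2p=n$ is an integer and $n\geq r$.

In that case we may take $X=Y^\top Y$, where the $n\times r$ matrix $Y$ has independent Gaussian entries of variance $1$, the entry $Y_{ii}$ has mean $\sqrt{w_i}$, and the other entries are centered. The left-hand side of \eqref{DET} is $\esp_t(\det X)$, where $\esp_t$ refers to the probability reweighted by $e^{-t\tr X}=\prod_{h,i}e^{-tY_{hi}^2}$. Completing the square shows that under this probability the entries remain independent and Gaussian, with means and variances multiplied by $\epsilon$.

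By the Cauchy--Binet formula, $\det X$ is the sum of the squares of the $r\times r$ minors of $Y$. Hence
$$
\det X=\sum_{\sigma,\tau}\pm\prod_{i=1}^rY_{\sigma(i),i}\,Y_{\tau(i),i},
$$
where $\sigma$ and $\tau$ are injections from $\{1,\ldots,r\}$ to $\{1,\ldots,n\}$ with the same range, and the sign is $+$ when $\sigma=\tau$. If $\sigma(i)\neq\tau(i)$ for some $i$, then one of $Y_{\sigma(i),i}$ and $Y_{\tau(i),i}$ is centered and occurs only once in the product, which therefore has mean zero. Thus
$$
\esp_t(\det X)=\sum_\sigma\prod_{i=1}^r\esp_t\bigl(Y_{\sigma(i),i}^2\bigr)
=\epsilon^r\sum_\sigma\prod_{i=1}^r\bigl(1+\epsilon w_i\mathbf{1}_{\{\sigma(i)=i\}}\bigr).
$$
Expand the last product. The number of injections that fix $j$ given points is $(n-j)(n-j-1)\cdots(n-r+1)=c_j$, and \eqref{DET} follows. \hfill$\square$

\bigskip\noindent\textit{Proof of the `only if' part of Proposition~1.}
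Suppose that $\NCW(2p,w,\Sigma)$ exists and that $2p<d-1$. Define the integer $r$ by $r-2\leq 2p<r-1$, so that $2\leq r\leq d$. Let $w_1\geq\cdots\geq w_d\geq0$ be the eigenvalues of $\Sigma^{-1/2}w\Sigma^{-1/2}$, and let the rows of the $r\times d$ matrix $u$ be orthonormal eigenvectors for $w_1,\ldots,w_r$. By (iii) with $q=u\Sigma^{-1/2}$, there is a random matrix $X$ as in Lemma~3.

Since $\det X\geq0$, the sum in \eqref{DET} is non-negative for every $\epsilon\in(0,1)$. On the other hand $c_j\leq0$ for all $j<r$, because the last factor $2p-r+1$ is negative and the others are non-negative. Therefore $|c_j|e_j\leq\epsilon^{r-j}e_r$, and letting $\epsilon\to0$ gives
$$
c_je_j=0,\qquad j=0,\ldots,r-1.
$$
For $j=0$ we get $c_0=0$, so $2p$ is an integer, namely $r-2$. For $j=r-1$ we get $e_{r-1}=0$, so $w_{r-1}=0$ and $\rank w\leq r-2=2p$. \hfill$\square$

\bigskip\noindent\textbf{Example 1.}
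The two critical cases of \cite{LM} correspond to $r=d$ and $2p=d-2$, with $w=I(d-1,d)$ or $w=I_d$. The right-hand side of \eqref{DET} is then $-\epsilon^{2d-1}$ or $-\epsilon^{2d-1}(d-\epsilon)$ respectively, and both are negative.

\section{The explicit form of $m(d-1,d,d)$}
\label{sec:5}

Propositions~1 and~2 are now proved. Zonal polynomials appear in this section because the formula of \cite{LM} for $m(d-1,d,d)$ is stated in terms of them.

\subsection{Classical facts on zonal polynomials}

Let $\mathcal{E}_d$ be the set of integer sequences $\kappa=(\kappa_1,\ldots,\kappa_d)$ with $\kappa_1\geq\cdots\geq\kappa_d\geq0$, and put $|\kappa|=\kappa_1+\cdots+\kappa_d$. We identify $\mathcal{E}_{d-1}$ with the part of $\mathcal{E}_d$ where $\kappa_d=0$. Set $dx=\prod_{i\leq j}dx_{ij}$ and
$$
\Gamma_d(\kappa+p)=\pi^{d(d-1)/4}\prod_{j=1}^d\Gamma\Bigl(\kappa_j+p-\frac{j-1}{2}\Bigr),\qquad
(p)_\kappa=\frac{\Gamma_d(\kappa+p)}{\Gamma_d(p)}.
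$$
The quantity $(p)_\kappa$ is a polynomial in $p$, and it does not change when a zero is appended to $\kappa$.

We use the following textbook properties of the zonal polynomials $C_\kappa$; see \cite[Section~7.2]{Muirhead} and \cite[Chapter~XI]{FK}. The polynomial $C_\kappa(x)$ is invariant under orthogonal conjugation, non-negative on $\cPd$ and divisible by $(\det x)^{\kappa_d}$. If $\kappa\in\mathcal{E}_{d-1}$ and $x$ has order $d-1$, then $C_\kappa(\diag(x,0))=C_\kappa(x)$. We have $e^{\tr x}=\sum_{\kappa\in\mathcal{E}_d}C_\kappa(x)/|\kappa|!$. Finally \cite[Theorem~7.2.7]{Muirhead}, for $p>(d-1)/2$ and $s\in\Pd$,
\begin{equation}\label{Z}
\int_{\Pd}e^{-\tr(sx)}C_\kappa(x)(\det x)^{p-(d+1)/2}\frac{dx}{\Gamma_d(\kappa+p)}=(\det s)^{-p}C_\kappa(s^{-1}).
\end{equation}
Conventions for $dx$ and $\Gamma_d$ vary, but only their ratio matters below, and it is fixed by \eqref{Z}. Dividing \eqref{Z} by $|\kappa|!$ and summing gives, for $p>(d-1)/2$,
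\begin{equation}\label{DENS}
m(2p,d,d)(dx)=(\det x)^{p-(d+1)/2}\sum_{\kappa\in\mathcal{E}_d}\frac{C_\kappa(x)}{|\kappa|!\,\Gamma_d(\kappa+p)}\,\mathbf{1}_{\Pd}(x)\,dx.
\end{equation}

\subsection{The singular and absolutely continuous parts}

The following statement is Proposition~9 of \cite{LM}. We write $du$ for the Haar probability on the orthogonal group $\mathbb{O}(d)$.

\bigskip\noindent\textbf{Proposition 3.}
{\it Let $d\geq2$ and $a=(d-1)/2$. Define $\psi:\mathcal{P}_{d-1}\times\mathbb{O}(d)\to\cPd$ by $\psi(x,u)=u\diag(x,0)u^\top$, and let $\rho$ be the image under $\psi$ of
$$
\frac{(\pi\det x)^{1/2}}{\Gamma(d/2)}\,m(d-1,d-1,d-1)(dx)\otimes du.
$$
Then $m(d-1,d,d)(dy)=\rho(dy)+f_d(y)\mathbf{1}_{\Pd}(y)\,dy$, where}
$$
f_d(y)=\frac{1}{\det y}\sum_{\kappa\in\mathcal{E}_d,\ \kappa_d>0}\frac{C_\kappa(y)}{|\kappa|!\,\Gamma_d(\kappa+a)}.
$$

\noindent\textit{Proof.}
The Laplace transform to be obtained is $\sum_{\kappa\in\mathcal{E}_d}T_\kappa(s)/|\kappa|!$, where $T_\kappa(s)=(\det s)^{-a}C_\kappa(s^{-1})$. All the series involved have non-negative terms and can be integrated term by term. If $\kappa_d>0$, then $C_\kappa(x)/\det x$ is a polynomial, so dominated convergence extends \eqref{Z} to $p=a$. Hence $f_d$ accounts for the terms with $\kappa_d>0$. It remains to show that $\rho$ accounts for the others.

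Let $R$ be the image under $\psi$ of $dx\otimes du/\Gamma_{d-1}(d/2)$. By Cramer's rule, the upper left block of order $d-1$ of $u^\top su$ has determinant $(\det s)\,v^\top s^{-1}v$, where $v$ is the last column of $u$. By \eqref{Z} in order $d-1$, with $\kappa=0$ and $p=d/2$, the Laplace transform of $R$ is therefore
$$
(\det s)^{-d/2}\int_{\mathbb{O}(d)}(v^\top s^{-1}v)^{-d/2}du=(\det s)^{-a}.
$$
Here the integral equals $(\det s)^{1/2}$, as one sees by computing $\pi^{-d/2}\int_{\R^d}e^{-z^\top s^{-1}z}dz$ in polar coordinates.

By (iv), formula \eqref{Z} says that $C_\kappa(-\partial)(\det s)^{-p}=(p)_\kappa(\det s)^{-p}C_\kappa(s^{-1})$ for $p>a$. By continuity this also holds for $p=a$. Using (iv) again, we find that $C_\kappa(y)R(dy)$ has Laplace transform $(a)_\kappa T_\kappa$.

Now apply \eqref{DENS} in order $d-1$ with $p=a$. For $\kappa\in\mathcal{E}_{d-1}$ we have $\Gamma_{d-1}(\kappa+a)=(a)_\kappa\Gamma_{d-1}(a)$ with $(a)_\kappa>0$. Moreover $\Gamma_{d-1}(d/2)=\Gamma_{d-1}(a)\Gamma(d/2)/\sqrt{\pi}$. The definition of $\rho$ thus becomes
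$$
\rho(dy)=\sum_{\kappa\in\mathcal{E}_{d-1}}\frac{C_\kappa(y)}{|\kappa|!\,(a)_\kappa}\,R(dy),
$$
and the Laplace transform of $\rho$ is $\sum_{\kappa\in\mathcal{E}_{d-1}}T_\kappa/|\kappa|!$, as required. \hfill$\square$

\section{Bibliographical comments}
\label{sec:6}

Propositions~1--3 are known, and our contribution lies in their proofs. Mayerhofer \cite{M2013} obtained the bound $\rank w\leq 2p+1$ from the theory of affine processes. Letac and Massam \cite{LM} reached the sharp bound by computing $m(d-1,d,d)$ and studying the ranks charged by convolutions, with a separate appeal to Gindikin's theorem. Graczyk, Ma\l ecki and Mayerhofer \cite{GMM} reached it by constructing Wishart semigroups and applying It\^o's formula to the elementary symmetric functions of the eigenvalues.

The idea of excluding a parameter by finding a non-negative polynomial with a negative mean goes back to Shanbhag \cite{Shanbhag} and to Peddada and Richards \cite{PR}. The work closest to Section~\ref{sec:4} is Mayerhofer \cite{M2019}, which contains the shortest earlier proof of necessity known to us. The pattern of signs that we exploit is the one found there and in \cite{GMM}. The proof in \cite{M2019} rests on three inputs:
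\begin{itemize}
\item the expansion of $\esp\{C_\kappa(X)\}$ in zonal polynomials and generalized binomial coefficients, taken from \cite{PR};
\item the strict positivity of the contiguous binomial coefficients, drawn from explicit formulas in the theory of Jack polynomials;
\item a lemma of \cite{GMM} that transfers existence from $w$ to $tw$ for all $t\geq0$.
\end{itemize}
Lemma~3 replaces all three. The first two give way to a count of injections, and all that remains of the third is the weight $e^{-t\tr X}$. The method of \cite{M2019} has the advantage of covering all irreducible symmetric cones, which we do not consider.

For Gaussian samples and $t=0$, formula \eqref{DET} is classical: see de Waal \cite{deWaal}, Saw \cite{Saw}, Shah and Khatri \cite{SK} and, for square $Y$, the appendix of \cite{DMO}. Extending a differential identity from integer exponents by polynomiality is also a standard device, used for instance for Cayley-type identities \cite{CSS}. The point of Section~\ref{sec:4} is that these two elementary facts, with the weight, already give the whole of the necessity.

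For sufficiency, the papers above rely on the zonal series of \cite{LM2008} or on the existence of Wishart processes \cite{Bru}. The construction of Section~\ref{sec:3}, by successive steps of rank one made of Gaussian variables and one non-central chi-square variable, is due to Ahdida and Alfonsi \cite{AA}. They take the existence of the Wishart process as known, and justify the scheme through commuting generators and stochastic differential equations. We have only observed that it can be checked directly on \eqref{L}.

Finally, the splitting of the series in Proposition~3 according to whether $\kappa_d$ vanishes is that of \cite{LM}. Writing the singular part as a density with respect to the Riesz measure $R$ removes the need for zonal functions of non-integer index, for their symmetry under permutations of the index, and for the exact value of $C_\kappa(I_d)$.

\end{document}
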